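\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ww}{\mathfrak{w}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
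\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lwt}{lt}
\DeclareMathOperator{\rwt}{rt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Weighted Cycles on Surfaces: Free Weaves and Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Weng's weighted cycle algebra from the disk to all compact oriented surfaces and determine it in every Dynkin type. For every weave without Reeb chords, we prove that merodromy identifies this algebra with the coordinate ring of the framed flag moduli space. For every weave glued from Demazure weaves, we construct a homomorphism from the skein algebra to the quantum weighted cycle algebra, defined for all values of $q$. This gives the homomorphism conjectured by Weng. The support clause of the conjecture holds for minuscule webs, and holds in general after a necessary correction.
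\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A weave is a colored graph on a surface. In type A it encodes a Legendrian surface \cite{CZ}, and cluster variables arise as holonomies, called merodromies, along relative cycles on that surface \cite{CW}. Weaves make sense for a simply-connected group $G$ of any type, and Demazure weaves provide the cluster seeds of braid varieties \cite{CGGLSS}. To carry merodromies over to all types, Weng \cite{W} introduced \emph{weighted cycles}, which are graphs on the base labeled by weights. They span a commutative algebra $\cW(\ww)$, and merodromy is a homomorphism
\[
M^\bullet:\cW(\ww)\longrightarrow\cO(\cM_\fr(\ww))
\]
to the functions on the framed flag moduli space.

The first main theorem of \cite{W} says that on the disk $\cW(\ww)$ is a Laurent polynomial algebra in $\tau+r(\beta-1)$ variables. Here $\tau$ counts trivalent vertices, $\beta$ counts boundary intervals, and $r$ is the rank of $G$. We begin by removing the restriction on the surface.

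\begin{mainthm}[Theorem \ref{thm:rank}]
On any compact connected oriented surface $S$ with $\beta\geq1$, the algebra $\cW(\ww)$ is a Laurent polynomial algebra in $\tau+r(\beta-\chi(S))$ variables.
\end{mainthm}

Theorem \ref{thm:rank} also covers $\beta=0$. On a closed surface the spectrum can be disconnected, and we count its components. The lattice behind the theorem is a relative version of the Prym lattice of a cameral cover \cite{Do}.

A dimension count does not say how much of the moduli space this torus sees. Our second result says that it sees all of it whenever the weave is \emph{free}, that is, has a front with no Reeb chords (Definition \ref{defn:free}).

\begin{mainthm}[Theorem \ref{thm:free}]\label{main:free}
For every free weave, of any Dynkin type and on any surface, merodromy is an isomorphism $\cW(\ww)\cong\cO(\cM_\fr(\ww))$. If $\beta\geq1$, the stack $\cM_\fr(\ww)$ is itself the torus $\Spec\cW(\ww)$.
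\end{mainthm}

In type A this is a form of the sheaf quantization of embedded exact Lagrangians \cite{Gu,JT}; see \cite{CN} for the relation to spectral networks. For Demazure weaves in a rectangle, the torus charts are in \cite{CGGLSS,W}. For general $G$, Ionita and Morrissey \cite{IM} construct a non-abelianization map from a suitable spectral network. We need neither a network nor a decomposition of the weave. We borrow from \cite{Gu} the idea of moving a level through the lengths of all possible chords, and apply it to a filtered gerbe.

Our third result is quantum. Weng conjectured \cite[Conjecture 4]{W} that, for a weave coming from an ideal triangulation, the skein algebra $\Sk(S,G)$ maps to the quantization $\WW(\ww)$ of $\cW(\ww)$, with each web going to weighted cycles of the same topological support. We treat the larger class of \emph{piecewise Demazure} weaves (Definition \ref{defn:piece}), whose boundary words need not be powers of $w_0$.

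\begin{mainthm}[Theorems \ref{thm:skein} and \ref{thm:support}]\label{main:skein}
For every piecewise Demazure weave of any Dynkin type, there is an algebra homomorphism $\Phi:\Sk(S,G)\to\WW(\ww)$, defined over Laurent polynomials in a root of $q$. At $q=1$, the merodromy of $\Phi(D)$ is the Wilson function of the web $D$.

Suppose that $\ww$ comes from an ideal triangulation. If $D$ has minuscule colors, every term of $\Phi(D)$ is carried by a homotopic copy of $D$. For arbitrary colors, it is carried by such a copy with null-homotopic lassos attached.
\end{mainthm}

Example \ref{exmp:annulus} shows that the lassos cannot be omitted, so the strict reading of the support clause is false for non-minuscule colors.

Homomorphisms of this kind are due to Bonahon--Wong \cite{BW} and Muller \cite{Mu} for $\SL_2$, and to L\^e--Yu \cite{LY} for $\SL_n$. Ekholm--Longhi--Park--Shende \cite{ELPS} obtain type A skein maps for Lagrangian branched covers by counting curves. For general $G$, Ishibashi--Oya \cite{IO} construct quantum seeds for polygons at generic $q$. Brown--G\'omez Garc\'ia--Jordan--Vancraeynest \cite{BGJV}, following \cite{JLSS}, localize skein categories along ideal arcs and compute the $\SL_3$ triangle. Quantum braid varieties are studied by other methods in \cite{Bi}. Our gluing follows L\^e's splitting method \cite{Le}, and Lemma \ref{lem:gate} is close to the normalized representatives of \cite{IO}. We do not prove Main Theorem \ref{main:skein} for arbitrary free weaves; for those, Main Theorem \ref{main:free} gives only the case $q=1$.

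Section \ref{sec2} fixes conventions, and Section \ref{sec3} proves the first two main theorems. Section \ref{sec4} quantizes merodromies on Demazure weaves. Section \ref{sec5} applies this to skein algebras.

\section{Preliminaries}\label{sec2}

Let $G$ be a simply-connected simple complex group of rank $r$, with Borel subgroup $B=TN$, Weyl group $W$ and simple roots $\alpha_i$, $i\in I$. The weight, root and coroot lattices are $P$, $Q$ and $Q^\vee$. For $J\subset I$, let $w_J$ be the longest element of $W_J$, and put $w_0=w_I$. The lift $\overline s_i\in G$ is the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and reduced words define lifts $\overline w$. The invariant form $(\cdot,\cdot)$ gives short roots squared length $2$. Fix $m$ with $(P,P)\subset\frac1m\ZZ$ and put $R=\CC[q^{\pm1/2m}]$. ``At $q=1$'' means at $q^{1/2m}=1$.

\subsection{Weaves and Weighted Cycles}

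Let $S$ be a compact connected oriented surface. Let $C\subset\partial S$ be a union of $\beta\geq0$ disjoint \emph{boundary intervals}, each with one \emph{marked point}. The \emph{clockwise} direction on $\partial S$ has $S$ on its right.

\begin{defn}
A \emph{weave} $\ww$ is a graph in $S$, transverse to $\partial S$ and missing the marked points, whose edges are directed and colored by $I$. Each interior vertex is one of the following:
\begin{itemize}
\item a bivalent source or sink, of one color;
\item a trivalent vertex of one color, with two incoming edges;
\item a \emph{braid vertex}, with $2m_{ij}$ edges colored alternately $i$ and $j$, of which $m_{ij}$ consecutive ones are incoming. Here $m_{ij}$ is the order of $s_is_j$.
\end{itemize}
\end{defn}

These are the compatibly oriented weaves of \cite{W}. Any undirected weave can be so oriented after inserting bivalent vertices.

Let $S^\circ$ be the complement of the bivalent and trivalent vertices. Place a copy of $P$ on each face and glue by $s_i$ across edges of color $i$. This defines a local system $\cP$ on $S^\circ$, with monodromy group $\Gamma\subset W$. A \emph{weighted cycle} is a $1$-cycle of $(S^\circ,C)$ with coefficients in $\cP$. A \emph{small loop} is a weighted circle around a removed vertex. If the vertex has color $i$ and the circle has weight $\mu$, its \emph{sign} is $(-1)^{\inprod{\alpha_i^\vee}{\mu}}$. At a trivalent vertex we must have $s_i\mu=\mu$, so the sign is $1$.

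The pairing $\{\eta_1,\eta_2\}$ is a sum of local terms. A crossing with weights $\mu_1,\mu_2$ contributes $\pm(\mu_1,\mu_2)$, with $+$ if $\eta_1$ points right and $\eta_2$ points down. Two ends entering the same boundary interval contribute $\pm\frac12(\mu_1,\mu_2)$, with $+$ if the end of $\eta_1$ is further clockwise; here the weights are compared by transport along the interval. The proof of invariance in \cite[\S3.2]{W} is local and uses only the $W$-invariance of the form, so it applies to all surfaces and types.

\begin{defn}
The $R$-algebra $\WW(\ww)$ is spanned by symbols $[\eta]$ for $\eta\in H_1(S^\circ,C;\cP)$, with $[\eta][\zeta]=q^{\{\eta,\zeta\}}[\eta+\zeta]$, modulo the relations equating each small loop with its sign. Its specialization at $q=1$ is $\cW(\ww)$.
\end{defn}

On the disk this agrees with \cite{W}. The small loop relations are the homotopy moves (3) and (4) there, and the other moves preserve homology classes. Conversely, those other moves push a weighted cycle into the $1$-skeleton of a fine cell structure transverse to $\ww$, add parallel chains, and cancel boundaries of $2$-cells and chains in $C$.

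A \emph{lasso} is a loop that runs from a base point to a trivalent vertex, circles it once, and returns the same way. Its monodromy is the reflection in a root $\pm\alpha$, its \emph{vanishing root}.

\subsection{Flag Moduli Spaces and Merodromies}

The stack $\cM_\fr(\ww)$ classifies $G$-local systems on $S$ with a flat flag on each face and a decoration of the flag at each marked point. Flags separated by an edge of color $i$ must be in relative position $s_i$.

Let $gN$ and $g'N$ be decorations on the left and right of a downward edge of color $i$. Then $g^{-1}g'\in N\overline s_ihN$ for a unique $h\in T$, and we call the decorations \emph{parallel} if $h=1$. With this parallel transport, the decorations form a flat torsor under $\cT=\Hom(\cP,\mathbb G_m)$ on $S^\circ$, trivialized along $C$. The \emph{merodromy} $M^\eta$ is the pairing of this torsor with $\eta$: a rightward crossing with weight $\mu$ on the right contributes $h^\mu$. The local computations of \cite[\S3.5]{W} show that the torsor extends over braid vertices and that the merodromy of a small loop is its sign. This defines $M^\bullet$.

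\subsection{Quantum Groups and Webs}

Let $U$ be Lusztig's divided power form of the quantum group over $R$, with
\[
\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i\otimes F_i.
\]
We write $|v|$ for the weight of $v$, so that $K_iv=q^{(\alpha_i,|v|)}v$, and we put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $\cC$ be the ribbon category of integrable weight modules that are free of finite rank over $R$. The Weyl module $V(\lambda)$ has highest weight vector $v_\lambda$. Lusztig's operator $\sT_i=T'_{i,-1}$ is given by
\[
\sT_i(F_i^{(j)}v)=(-1)^jq_i^{-j(k+1)}F_i^{(k)}v\qquad\text{if }E_iv=0\text{ and }j+k=\inprod{\alpha_i^\vee}{|v|}.
\]
These operators satisfy the braid relations and specialize to $\overline s_i$. Let $\sT_J$ be the operator of $w_J$. We use the following standard facts \cite[Chapters 5, 32, 39, 41]{Lu}. Fact (Q3) is the Kirillov--Reshetikhin and Levendorskii--Soibelman formula \cite[Theorem 7.1]{KT}, with $q$ inverted and a group-like factor dropped.

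\begin{enumerate}
\item[(Q1)] The braiding is $\sigma=\mathrm{flip}\circ q^{-(\mathrm{wt},\mathrm{wt})}\Theta$, with $\Theta\in1+\prod_{\nu>0}U_\nu^+\otimes U^-_{-\nu}$. The same formula defines $\sigma_{L,V}$ for a $U^{\geq0}$-module $L$. It is natural in $L$, and $\sigma_{L\otimes L',V}=(\sigma_{L,V}\otimes1)(1\otimes\sigma_{L',V})$.
\item[(Q2)] If $v$ is a highest weight vector, then $\sT_J(v\otimes v')=\sT_Jv\otimes\sT_Jv'$.
\item[(Q3)] The operator $Xv=q^{-(|v|,|v|)/2}\,\sT_Iv$ satisfies $X^{-1}\sigma(v'\otimes v)=X^{-1}v\otimes X^{-1}v'$.
\item[(Q4)] Let $U_J^+$ be generated by the $E_j^{(n)}$ with $j\in J$. For a reduced word $(i_1,\dots,i_l)$ of $w_J$, the products $E_{i_1}^{(n_1)}\sT_{i_1}\cdots E_{i_l}^{(n_l)}\sT_{i_l}$ form an $R$-basis of $U_J^+\sT_J$.
\end{enumerate}

Ribbon graphs colored by $\cC$ are read from top to bottom through the Reshetikhin--Turaev functor \cite{RT}. An upward strand of color $V$ stands for $V$. The crossing in which the strand from the upper right passes over is $\sigma$.

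\begin{defn}
A \emph{port} is an oriented boundary interval, declared to be either a \emph{gate} or a \emph{marked point}. Marked points are thickened to short intervals and oriented clockwise. A \emph{web} is a diagram of a $\cC$-colored ribbon graph with ends on the ports, together with a \emph{state} at each port. The state is a vector in the object read at that port when the port is drawn on top. At a marked point it must be a sum of highest weight vectors.

The \emph{skein algebra} is spanned over $R$ by webs, modulo isotopy, linearity, the Reshetikhin--Turaev relations in disks, and the rule that a coupon next to a port may be erased and applied to the state. In a product $DD'$, the web $D$ lies above $D'$ and its ends come first along each port. We write $\Sk(S,G)$ when the ports are the marked points of $S$.
\end{defn}

At $q=1$, a highest weight vector and a decorated flag determine a vector in a fiber of the associated local system. Contracting these vectors along a web gives its \emph{Wilson function} on $\cM_\fr(\ww)$.

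\section{Weighted Cycles and Merodromies on Surfaces}\label{sec3}

\subsection{The Weighted Cycle Algebra}

Let $H$ be the quotient of $H_1(S^\circ,C;\cP)$ by the small loops. Let $\Lambda\subset Q^\vee$ be spanned by the vanishing coroots and by $(1-w)Q^\vee$ for $w\in\Gamma$. Put $\kappa=0$ if $\beta\geq1$, $\kappa=1$ if $\beta=0$ and $\partial S\neq\emptyset$, and $\kappa=2$ if $S$ is closed.

\begin{thm}\label{thm:rank}
We have $\cW(\ww)\cong\CC[H]$, and
\[
\operatorname{rank}H=\tau+r(\beta-\chi(S))+\kappa\operatorname{rank}P^\Gamma.
\]
If $\partial S\neq\emptyset$, then $H$ is free. If $S$ is closed, the torsion subgroups of $H$ and of $Q^\vee/\Lambda$ are isomorphic.
\end{thm}

\begin{proof}
Suppose $\partial S\neq\emptyset$. Choose a base point $o$, in $C$ if $\beta\geq1$. Then $(S^\circ,C)$ is homotopy equivalent to a graph with $1-\chi(S)$ loops at $o$, one more loop around each removed vertex, and an arc to each of the other intervals. Each edge contributes $P$ to the cellular chains. Modulo small loops, a bivalent vertex contributes $0$, and a trivalent vertex $v$ contributes $P/\ker\alpha_v^\vee\cong\ZZ$, whose generator has boundary $\pm\alpha_v$. Hence $H=P^{\beta-\chi(S)}\oplus\ZZ^\tau$ if $\beta\geq1$. If $\beta=0$, then $H$ is the kernel of a map $P^{1-\chi(S)}\oplus\ZZ^\tau\to P$. The cokernel is the group of coinvariants $P_\Gamma$, which has the same rank as $P^\Gamma$.

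If $S$ is closed of genus $g$, there is also one $2$-cell, and $H$ is the middle homology of
\[
P\xrightarrow{\ \partial_2\ }P^{2g}\oplus\ZZ^\tau\longrightarrow P.
\]
Up to transport, the components of $\partial_2\mu$ are $(1-w_j)\mu$ and $\inprod{\alpha_v^\vee}{\mu}$, where the $w_j$ are the monodromies of the side pairings of the $2$-cell. The $w_j$ and the reflections in the $\alpha_v$ generate $\Gamma$. So $\ker\partial_2=P^\Gamma$, and the transpose of $\partial_2$ has image $\Lambda$. The first fact gives the rank. The second gives the torsion, by Smith normal form.

Next we check that the signs define a character of the subgroup spanned by small loops. A relation among small loops is the boundary of a $2$-chain. It therefore occurs only if $S$ is closed, and it comes from a flat section $\mu$ of $\cP$. Consider the edges on which $\inprod{\alpha_i^\vee}{\mu}$ is odd, $i$ being the color. They avoid trivalent vertices and pass straight through braid vertices, so they form closed curves. Sources and sinks alternate along each curve, so the product of the signs is $1$.

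Since $\CC^\times$ is divisible, this character extends to $H_1(S^\circ,C;\cP)$. Rescaling the symbols $[\eta]$ by the extension gives $\cW(\ww)\cong\CC[H]$.
\end{proof}

\begin{exmp}
For the $\SL_2$-weave consisting of one essential circle on a torus, $P^\Gamma=0$ and $\Lambda=2Q^\vee$. Thus $\cW(\ww)\cong\CC\times\CC$.
\end{exmp}

\subsection{Free Weaves}

\begin{defn}\label{defn:free}
A \emph{front} for $\ww$ is a continuous map $\varphi$ from $S$ to the closed dominant chamber in $Q^\vee\otimes\mathbb R$ with the following properties.
\begin{itemize}
\item The function $\alpha_i(\varphi)$ vanishes exactly on the closed edges of color $i$.
\item Away from trivalent vertices, unfolding $\varphi$ by $s_i$ across the edges of color $i$ gives locally a smooth map, transverse to all intersections of root hyperplanes.
\item Near a trivalent vertex of color $i$, we have $\varphi=\varphi_0+|\mathrm{Re}\,z^{3/2}|\,\alpha_i^\vee$ in some local coordinate $z$, where $\varphi_0$ is smooth and $\alpha_i(\varphi_0)=0$. At the vertex, $d\varphi$ means $d\varphi_0$.
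\end{itemize}
A \emph{Reeb chord} is a point $x$ and a root $\alpha$ such that $\alpha(\varphi(x))>0$ and $d_x\alpha(\varphi)$ is nonnegative on every tangent vector pointing into $S$. The weave is \emph{free} if it has a front with no Reeb chords.
\end{defn}

In the interior, a chord is a critical point of $\alpha(\varphi)$. In type A these functions are the height differences between sheets, so we recover the free weaves of \cite{CZ}, with a convexity condition at the boundary.

\begin{exmp}
In any type, a generic affine map on a large round disk folds to a front with no chords. Freeness is preserved by attaching to a boundary circle an annulus carrying a Demazure weave (Subsection \ref{subsec:dem}), top side outward. To see this, extend the front and multiply it by a function that grows fast in the normal direction. Near its zero set, $\alpha(\varphi)$ is critical along a level circle only just above a trivalent vertex, and there it increases outward. Elsewhere the fast growth makes it increase outward. The weave in the annulus may wind around it any number of times.
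\end{exmp}

\begin{thm}\label{thm:free}
Let $\ww$ be free. Merodromy $\cM_\fr(\ww)\to\Spec\cW(\ww)$ is an isomorphism if $\beta\geq1$, and a $T^\Gamma$-gerbe if $\beta=0$. In both cases $M^\bullet:\cW(\ww)\to\cO(\cM_\fr(\ww))$ is an isomorphism.
\end{thm}

Some hypothesis is necessary. For the $\SL_2$-weave on a disk made of a diameter and a disjoint circle, with $\beta=1$, we have $\cW(\ww)=\CC$ and $\cM_\fr(\ww)=\mathbb A^1$.

\subsection{The Filtered Gerbe of a Weave}

Let $\cM^{\mathrm{ab}}$ be the stack of flat $\cT$-torsors on $S^\circ$ that are trivialized at the marked points and pair with each small loop to give its sign. We will show that taking decorations gives an isomorphism $\cM_\fr(\ww)\to\cM^{\mathrm{ab}}$. Both sides are algebraic stacks of finite type. It therefore suffices to compare their points over a strictly henselian local $\CC$-algebra $A$, which we now fix. Groups and flags below are taken over $A$.

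The group $A^\times$ is divisible. By universal coefficients, flat $\cT$-torsors are classified by characters of the first homology of $\cP$. Hence $\cM^{\mathrm{ab}}$ is a gerbe over $\Spec\cW(\ww)$ with group $H^0(S^\circ,C;\cT)$. This group is trivial if $\beta\geq1$ and is $T^\Gamma$ otherwise.

Framed flag configurations on the open subsets of $S$ form a stack $\cG$ on $S$. Near a point $x$, all the flags lie in one parabolic subgroup, whose type is the set of colors at $x$. Let $N_x$ be its unipotent radical. A configuration near $x$ amounts to one of the following: a flag; a decorated flag; two flags in position $s_i$ or $w_{\{i,j\}}$; three distinct flags on a projective line of type $i$. In each case $G$ acts transitively, so $\cG$ is a gerbe. The stabilizer is $Z_x\ltimes N_x$, where $Z_x=\ker\alpha_i$ at a trivalent vertex of color $i$, $Z_x=1$ at a marked point, and $Z_x=T$ elsewhere.

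Fix a front $\varphi$ with no chords. For $t\geq0$, let $N_{>t,x}\subset N_x$ be generated by the root subgroups with $\alpha(\varphi(x))>t$. It is normal in the parabolic subgroup, and $N_{>t,x}\subset N_{>t,x'}$ for $x'$ near $x$. We obtain normal subsheaves $N_{>t}$ of the automorphism sheaves, preserved by all isomorphisms, and
\begin{equation}\label{eq:comm}
[N_{>t},N_{>t'}]\subset N_{>t+t'}.
\end{equation}
Let $\cG_t$ be the gerbe obtained by dividing the sheaves of isomorphisms by $N_{>t}$ and stackifying. For large $t$ we have $\cG_t=\cG$.

\begin{lem}\label{lem:zero}
Taking decorations gives an equivalence $\cG_0(S)\simeq\cM^{\mathrm{ab}}(A)$.
\end{lem}

\begin{proof}
The objects of $\cM^{\mathrm{ab}}(A)$ also make sense on open subsets of $S$. They form a gerbe, because a torsor on a punctured disk is determined by its values on small loops. Its automorphism group at $x$ is $Z_x$. This needs checking only at a trivalent vertex, where the group is $T^{s_i}$. Here $h\,s_i(h)^{-1}=\alpha_i^\vee(\alpha_i(h))$, and $\alpha_i^\vee$ is injective because $G$ is simply-connected, so $T^{s_i}=\ker\alpha_i$. Since $N_{>0,x}=N_x$, we have a morphism of gerbes that is bijective on automorphisms. Such a morphism is an equivalence.
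\end{proof}

We climb from $\cG_0$ to $\cG$ by abelian steps, using the following consequence of \cite[IV.3.4]{Gi}. Let $\cG'\to\cG''$ be the quotient of a gerbe by abelian normal subsheaves. The local lifts of an object of $\cG''(S)$ form a gerbe, banded by a twisted form of the kernel. \emph{If every such twisted form has zero cohomology, then $\cG'(S)\to\cG''(S)$ is an equivalence.} Indeed, the vanishing of $H^2$, $H^1$ and $H^0$ says that lifts exist, are isomorphic, and have no automorphisms.

\begin{lem}\label{lem:small}
For small $t>0$, the functor $\cG_t(S)\to\cG_0(S)$ is an equivalence.
\end{lem}

\begin{proof}
The lower central series of the groups $N_x$ defines subsheaves $N^k\subset N_{>0}$. So the functor is a finite composite of abelian steps, with kernels $N^kN_{>t}/N^{k+1}N_{>t}$. Let $K$ be a twisted form of one of them. It suffices to show that $H_c^*(Y;K)=0$ for each face, open edge or vertex $Y$ of $\ww$.

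At a vertex the stalk is zero for small $t$. Elsewhere, $N_x$ acts trivially on the kernel and $Z_x$ preserves its root spaces. So $K|_Y$ is a direct sum of local systems on closed subsets $Y\cap\{\alpha(\varphi)\leq t\}$, for roots $\alpha$ with $\alpha(\varphi)>0$ on $Y$. By the local models in Definition \ref{defn:free}, for small $t$ the function $\alpha(\varphi)$ has no critical value in $(0,t]$ on any stratum of the closure of $Y$, including the strata in $\partial S$. It therefore identifies our subset with a product $Y'\times(0,t]$. A local system on such a product has no compactly supported cohomology.
\end{proof}

For the remaining steps we use the microsupport $SS$ of a sheaf of vector spaces on a manifold. We need three of its properties \cite[Propositions 5.1.3, 5.2.3, 5.4.4, 5.4.5]{KS}.
\begin{enumerate}
\item[(S1)] In a short exact sequence, the microsupport of each term lies in the union of those of the other two.
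\item[(S2)] Let $\mathcal F$ be a subsheaf of a constant sheaf on an open subset of $\mathbb R^n$. Suppose that its stalks increase along every segment whose direction is close to a vector $Z$. Then $\inprod{\theta}{Z}<0$ for every nonzero $\theta\in SS(\mathcal F)$.
\item[(S3)] Let $u$ be a smooth map to an open interval, proper on the support of $\mathcal F$. If $SS(\mathcal F)$ does not meet $\pm du$, then $Ru_*\mathcal F$ has constant cohomology sheaves.
\end{enumerate}
In (S2), the hypothesis says that $\mathcal F$ is locally pulled back from the $\gamma$-topology of \cite{KS}, for a closed convex cone $\gamma$ with $Z$ in its interior.

\begin{lem}\label{lem:step}
If $0<t<t'<2t$, then $\cG_{t'}(S)\to\cG_t(S)$ is an equivalence.
\end{lem}

\begin{proof}
Choose $a<t<t'<b<2a$. By \eqref{eq:comm}, $N_{>a}/N_{>b}$ is abelian, and the logarithm identifies it with the quotient $\mathfrak n_{>a}/\mathfrak n_{>b}$ of Lie algebras. An object of $\cG_t(S)$ defines a twisted form $K_a$ of it, filtered by twisted forms $K_u$ of $\mathfrak n_{>u}/\mathfrak n_{>b}$. We must show that $K_t/K_{t'}$ has zero cohomology.

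Let $\mathcal K$ be the sheaf on $S\times(a,b)$ with stalk $(K_u)_x$ at $(x,u)$. It is a subsheaf of the pullback of $K_a$. Attach an open collar to $S$ and extend by zero. We claim that $SS(\mathcal K)$ does not meet $\pm du$.

Locally, $\mathcal K$ is the quotient of the sheaf $\mathcal F$ with stalks $\mathfrak n_{>u,x}$ by a sheaf pulled back from $S$. By (S1), it is enough to prove the claim for $\mathcal F$ near each point $(x,u_0)$. There are three cases.

\emph{An interior point other than a trivalent vertex.} One maximal torus fixes all the nearby flags. So, with $\varphi$ unfolded, $\mathcal F$ is the direct sum over the roots of the constant sheaves on the open sets $\Omega_\alpha=\{\alpha(\varphi)>u\}$. Only the roots with $\alpha(\varphi(x))=u_0$ matter. As there are no chords, each of them has a vector $Z$ tangent to $S$ with $d\alpha(\varphi)(Z)>0$. Since $du(Z)=0$, the claim follows from (S2).

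\emph{A boundary point.} The same decomposition holds, and we can choose $Z$ pointing out of $S$. Extend $\varphi$ smoothly, and let $\Omega$ be the exterior of $S\times(a,b)$. The summand of $\alpha$ is the quotient of the constant sheaf on $\Omega_\alpha\cup\Omega$ by the one on $\Omega$. Both satisfy (S2).

\emph{A trivalent vertex of color $i$.} The root $\alpha_i$ does not contribute nearby, since $u_0>0$. Choose a Levi subgroup of the parabolic at $x$. The Lie algebra of $N_x$ splits into modules for it, one for each $\alpha_i$-string of roots, and $\mathcal F$ splits accordingly. For the roots of one string, the functions $\alpha(\varphi)$ have the same value and the same nonzero differential at $x$. Their differentials are continuous there, because that of $z^{3/2}$ tends to $0$. So near $x$ all the functions $\alpha(\varphi)-u$ in the string increase strictly in directions close to one vector $Z$ tangent to $S$. Off the vertex, the first case shows that the stalks of the summand increase along such a segment. Over the vertex, either the stalk is zero and so are all earlier ones, or it is the whole module and so are all later ones. Thus (S2) applies, and the claim is proved.

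By (S3) and proper base change, the cohomology of $\mathcal K$ on $S\times[t,t']$ restricts isomorphically to that of each slice. On $S\times[t,t']$ the pullback of $K_{t'}$ is a subsheaf of $\mathcal K$, and the two agree on the slice $u=t'$. So the inclusion induces an isomorphism on cohomology. On the slice $u=t$ this reads $H^*(S;K_{t'})\cong H^*(S;K_t)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Finitely many applications of Lemma \ref{lem:step} lead from the level in Lemma \ref{lem:small} to a level where $\cG_t=\cG$. With Lemma \ref{lem:zero} this gives $\cM_\fr(\ww)\cong\cM^{\mathrm{ab}}$. A gerbe has the same functions as its base.
\end{proof}

\section{Quantum Merodromies}\label{sec4}

A word $(i_1,\dots,i_l)$ gives the variety $Bs_{i_1}B\times_B\cdots\times_BBs_{i_l}B$. Poisson structures on such products are studied in \cite{LM}. We quantize these varieties and follow them down a Demazure weave.

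\subsection{Quantum Bruhat Cells}

For $J\subset I$, let $U_J$ be generated by $U^{\geq0}$ and the $F_j^{(n)}$ with $j\in J$. Let $\bP_J$ be the Hopf algebra of functions on $U_J$ generated by the matrix coefficients $\inprod{\xi}{\cdot\,v}$ of objects of $\cC$ and by the characters $\chi_\lambda$, $\lambda\in P^{W_J}$. It is torsion-free, hence flat over $R$. The algebra $\bB=\bP_\emptyset$ coacts on both sides of $\bP_J$. A matrix coefficient has right weight $\rwt f=|v|$, and its left weight $\lwt f$ is the weight on which $\xi$ is supported. For dominant $\lambda$, put $c_\lambda=\inprod{\xi_\lambda}{\cdot\,v_\lambda}\in\bP_J$, where $\xi_\lambda$ is the weight functional dual to $\sT_Jv_\lambda$.

\begin{lem}\label{lem:cell}
For $x\in U_J^+$ and $y\in U^+$ we have $(c_\lambda f)(x\sT_Jy)=f(x\sT_Jy)$. Moreover $c_\lambda c_\mu=c_{\lambda+\mu}$, and for $c=c_\lambda$ and bihomogeneous $f$,
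\begin{equation}\label{eq:normal}
cf=q^{(\lwt c,\lwt f)-(\rwt c,\rwt f)}fc.
\end{equation}
Let $O_J$ be the localization of $\bP_J$ at the $c_\lambda$. The values $f(x\sT_Jy)$ identify the part of $O_J$ of any fixed right weight with the graded dual of $U_J^+\otimes U^+$.
\end{lem}

\begin{proof}
By the coproduct formula and (Q2), $\sT_Jy(v_\lambda\otimes v)=\sT_Jv_\lambda\otimes\sT_Jyv$. After pairing with $\xi_\lambda\otimes\xi$, only the term $1\otimes x$ of $\Delta x$ survives. This proves the first formula.

Over $\Frac R$ we have $U_J^+\sT_JU^{\geq0}=\sT_JU_J$, and $\sT_J^{-1}$ acts on any given module as an element of $U_J$. So a function of given right weight is determined by the values $f(x\sT_Jy)$. It follows that $c_\lambda c_\mu=c_{\lambda+\mu}$ and that multiplication by $c_\lambda$ is injective.

For \eqref{eq:normal}, apply the identity $\sigma u=u\sigma$, $u\in U_J$, to $v_\lambda\otimes v$, and pair with $\xi\otimes\xi_\lambda$. The module $U_Jv_\lambda$ has highest weight $\lambda$ and lowest weight $w_J\lambda$, so on both sides only the term $1$ of $\Theta$ contributes. We get $q^{-(w_J\lambda,\lwt f)}c_\lambda f=q^{-(\lambda,\rwt f)}fc_\lambda$.

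Finally, let $\phi$ and $\psi$ be homogeneous functionals on $U_J^+$ and $U^+$. For sufficiently dominant $\lambda$, the map $x\mapsto x\sT_Jv_\lambda$ is an isomorphism onto a weight space of $V(\lambda)$ in the degree of $\phi$. So $\phi(x)=\inprod{\xi}{x\sT_Jv_\lambda}$ for some $\xi$. Dually, the dual Weyl module of highest weight $\lambda$ contains a vector $v$ with $\psi(y)=\inprod{\xi'}{\sT_Jyv}$, where $\xi'$ is supported on the weight $w_J\lambda$. The functional $\xi'$ kills the image of $E_j$ for $j\in J$. Hence the product $\inprod{\xi}{\cdot\,v_\lambda}\inprod{\xi'}{\cdot\,v}$ has the values $\phi(x)\psi(y)$, up to a power of $q$. Multiplying by some $c_\mu$, $\mu\in P$, gives it any right weight.
\end{proof}

In particular, $O_J$ is free over $R$ and specializes to $\CC[Bw_JB]$. Tensor products of these algebras are therefore domains. They have polynomial growth, so they and their subalgebras have skew fields of fractions.

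For $\bJ=(J_1,\dots,J_l)$, let $O_\bJ\subset O_{J_1}\otimes\cdots\otimes O_{J_l}$ be the cotensor product over $\bB$. This is the subalgebra on which the right coaction on each factor agrees with the left coaction on the next. A word $\bi$ is regarded as a sequence of singletons. Let $O_\bJ^N$ be the span of the right semi-invariants, that is, of the $f$ with right coaction $f\otimes\chi_{\rwt f}$.

For $\lambda\in P$ put
\[
c_{\bJ,\lambda}=c_{\lambda_1}\otimes\cdots\otimes c_{\lambda_l}\in O_\bJ^N,\qquad \lambda_l=\lambda,\quad\lambda_{k-1}=w_{J_k}\lambda_k.
\]
It satisfies \eqref{eq:normal} in $O_\bJ$, because the exponents telescope. At $q=1$ it is the merodromy of a rightward chain that crosses the word and ends with weight $\lambda$.

\subsection{Weave Vertices}

\begin{prop}\label{prop:braid}
If $\bi$ is a reduced word of $w_J$, the coproduct induces an isomorphism of $\bB$-bicomodule algebras $O_J\cong O_\bi$, taking $c_\lambda$ to $c_{\bi,\lambda}$.
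\end{prop}

\begin{proof}
By Lemma \ref{lem:cell}, $O_i$ is the cofree right comodule $(U_i^+)^*\otimes\bB$. Its cotensor product with a left comodule $L$ is therefore $(U_i^+)^*\otimes L$. By induction, the values on $x_1\sT_{i_1}\otimes\cdots\otimes x_l\sT_{i_l}y$ identify the part of $O_\bi$ of fixed right weight with the graded dual of $U_{i_1}^+\otimes\cdots\otimes U_{i_l}^+\otimes U^+$. Left multiplication by $c_{\bi,\lambda}$ does not change these values. In these terms the iterated coproduct $\bP_J\to O_\bi$ is the transpose of the isomorphism in (Q4). So it takes $c_\lambda$ to $c_{\bi,\lambda}$, extends to $O_J$, and is bijective.
\end{proof}

\begin{prop}\label{prop:tri}
Let $\bi=\bi_1\,i\,i\,\bi_2$ and $\bi'=\bi_1\,i\,\bi_2$. Choose $\lambda$ so that the factor of $y=c_{\bi,\lambda}$ at the second displayed $i$ is $c_{\omega_i}$. Then the coproduct induces an embedding $\Frac O_{\bi'}\subset\Frac O_\bi$ that preserves bidegrees. The powers of $y$ are right linearly independent over $\Frac O_{\bi'}$, and
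\[
O_\bi^N\subset\bigoplus_{n\in\ZZ}y^nO_{\bi'}^N.
\]
\end{prop}

\begin{proof}
First let $\bi=(i,i)$. Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the matrix of the two-dimensional $U_{\{i\}}$-module of highest weight $\omega_i$. Its entries satisfy the relations of a quantum $2\times2$ matrix, with a parameter $p=q_i^{\pm1}$ and determinant $\delta=\chi_{2\omega_i-\alpha_i}$. In particular,
\[
ac=pca,\qquad cd=pdc,\qquad bc=cb,\qquad da=\delta+p^{-1}bc.
\]
We have $O_i=\bP_i[c^{-1}]$ and $y=\delta c^{-1}\otimes c$. The coproduct is injective, so it extends to a map $\Delta:O_i\to\Frac(O_i\otimes O_i)$. By \eqref{eq:normal}, $\mathcal E=\sum_ny^n\Delta(O_i)$ is an algebra. From $\Delta c=c\otimes a+d\otimes c$ and $\Delta a=a\otimes a+b\otimes c$ we obtain
\begin{equation}\label{eq:key}
c^{-1}a\otimes1=\Delta(c^{-1}a)+p\,\Delta(c)^{-1}y\in\mathcal E.
\end{equation}

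The sum defining $\mathcal E$ is direct. Indeed, dividing a relation by a power of $q^{1/2m}-1$ would give a nontrivial relation at $q=1$. But there $c^{-1}a\otimes1$ is the coordinate of the middle flag, so by \eqref{eq:key} the function $y$ is nonconstant on the fibers of multiplication over $Bs_iB$.

Let $F\in O_{(i,i)}$, and choose $n\geq0$ with $F'=(c^n\otimes c^n)F\in\bP_i\otimes\bP_i$. The two inner coactions on $F'$ differ by left multiplication by $\chi_{n\alpha_i}$. Since $\bP_i$ has an antipode, the maps
\[
x\otimes f\mapsto(x\otimes1)\Delta f,\qquad x\otimes h\otimes f\mapsto xf_{(1)}\otimes h\,f_{(2)}|_{U^{\geq0}}\otimes f_{(3)}
\]
are bijections of $\bP_i\otimes\bP_i$ and of $\bP_i\otimes\bB\otimes\bP_i$. Pulling the condition on $F'$ back through them gives $F'=\sum_j(x_j\otimes1)\Delta f_j$, where each $x_j$ is right semi-invariant of weight $n\alpha_i$.

Such an $x_j$ is determined by its values on the $F_i^{(k)}$ with $0\leq k\leq2n$. Up to units, the elements $\delta^{-n}c^ka^{2n-k}$ are dual to these, so they span. Thus $F$ is a combination of elements $y^{-n}(c^{-1}a\otimes1)^k\Delta f$, and $F\in\mathcal E$ by \eqref{eq:key}.

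Now let $\bi$ be general, and put $z=c_{\bi',\lambda}$. Multiplying an element of $O_{\bi'}$ by a power of $z$ moves its middle factor into $\bP_i$, and then the coproduct maps it into $O_\bi$. This defines the embedding. By the first part, every $F\in O_\bi^N$ is uniquely $\sum y^nf_n$ with $f_n\in O_{\bi_1}\otimes O_i\otimes O_{\bi_2}$. After multiplying on the right by a power of $z$, we may apply the coactions term by term. The two remaining cotensor conditions and right semi-invariance hold for $F$, $y$ and $z$. By uniqueness they hold for each $f_n$. Independence over the skew field follows by clearing denominators.
\end{proof}

\subsection{Demazure Weaves}\label{subsec:dem}

A \emph{Demazure weave} is a weave in a rectangle whose edges all point downward, have no horizontal tangents, and avoid the left and right sides. Assume that its bottom word is a reduced word of $w_0$, and call its top word $\bi$.

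Let $\WW^0$ be its quantum weighted cycle algebra with the left and right sides as boundary intervals. It is bigraded by the weight $\lwt\eta$ leaving the left side and the weight $\rwt\eta$ entering the right side. If a horizontal chain $\eta$ lies above a horizontal chain $\zeta$, only boundary terms contribute to the pairing, and
\begin{equation}\label{eq:chains}
[\eta][\zeta]=q^{(\lwt\eta,\lwt\zeta)-(\rwt\eta,\rwt\zeta)}[\zeta][\eta].
\end{equation}

For $f\in O_I^N$ of right weight $\lambda$, let $\pi(f)\in\bB$ have right weight $w_0\lambda$ and the values $f(x\sT_I)$ on $x\in U^+$. By Lemma \ref{lem:cell}, $\pi:O_I^N\to\bB$ is bijective. It sends $\inprod{\xi}{\cdot\,v_\lambda}$ to $\inprod{\xi}{\cdot\,\sT_Iv_\lambda}$, and $\pi(c_\lambda f)=\chi_{w_0\lambda}\pi(f)$. These matrix coefficients span the semi-invariants of $\bP_I$ over $\Frac R$. So by (Q2), $\pi$ is an isomorphism of left $\bB$-comodule algebras.

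\begin{prop}\label{prop:eps}
There is a bigraded algebra homomorphism $\epsilon:O_\bi^N\to\WW^0$ with the following property at $q=1$. Consider a configuration with top flags $g_1\cdots g_kB$, left decoration $N$, and right decoration $g_1\cdots g_lN$ lying over $\overline w_0B$. Then the merodromy of $\epsilon(f)$ is $f(g_1,\dots,g_l)$.
\end{prop}

\begin{proof}
Put the vertices at distinct heights, and apply Propositions \ref{prop:braid} and \ref{prop:tri} from top to bottom. We get
\[
O_\bi^N\subset\bigoplus_{n\in\ZZ^\tau}y_1^{n_1}\cdots y_\tau^{n_\tau}\,O_I^N\subset\Frac O_\bi,
\]
where $y_j$ belongs to a horizontal chain $\eta_j$ just above the $j$th trivalent vertex. A bihomogeneous element from a lower level is a fraction of bihomogeneous elements at the level of $y_j$, so it satisfies \eqref{eq:normal} with $c=y_j$. These relations and the product of $O_I^N$ determine the product on the direct sum.

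Let $\zeta_\lambda$ be the chain along the bottom that ends with weight $\lambda$. Set $\epsilon(y_j)=[\eta_j]$, and set $\epsilon(f)=f(\sT_I)[\zeta_{\rwt f}]$ for $f\in O_I^N$. On $O_I^N$ this is $\pi$ followed by restriction to the torus, so it is a bigraded homomorphism. The remaining relations hold by \eqref{eq:chains}.

At $q=1$, the function $y_j$ is the merodromy of $\eta_j$. If $g_1\cdots g_lN=\overline w_0hN$, then $f\in O_I^N$ takes the value $f(\overline w_0)h^{\rwt f}$, which is the merodromy of $\epsilon(f)$.
\end{proof}

\section{Applications to Skein Algebras}\label{sec5}

\subsection{Piecewise Demazure Weaves}

\begin{defn}\label{defn:piece}
A \emph{piece} $\Pi$ is a Demazure weave whose bottom word is a reduced word of $w_0$, together with disjoint ports on its top side. Each of these is either a marked point, which meets no edge, or a gate, whose edges spell a reduced word of $w_0$. The bottom side is also a gate. The top edges outside the ports are arbitrary.

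A weave on $S$ is \emph{piecewise Demazure} if it is obtained by gluing finitely many pieces along pairs of gates, with a bivalent vertex wherever two edge directions conflict. The marked points of $S$ are those of the pieces, and unglued gates become ordinary boundary. The weave \emph{comes from an ideal triangulation} if every piece has exactly two top gates and these contain all its top edges.
\end{defn}

In the last case each piece is an ideal triangle with truncated corners. Punctures and self-folded triangles are allowed, and each triangle may carry any Demazure weave from $w_0w_0$ to $w_0$, directed toward any of its sides.

\begin{thm}\label{thm:skein}
For every piecewise Demazure weave there is an $R$-algebra homomorphism $\Phi:\Sk(S,G)\to\WW(\ww)$ such that, at $q=1$, the merodromy of $\Phi(D)$ is the Wilson function of $D$.
\end{thm}

\subsection{A Single Piece}

For $x\in V\otimes O$ and $x'\in V'\otimes O$, with $O$ an algebra, write $xx'$ for their product in $V\otimes V'\otimes O$. Let $\bg$ be the universal matrix, so that $\inprod{\xi}{\bg v}=\inprod{\xi}{\cdot\,v}$. Let $\bb$ be the image of the universal matrix of $\bB$ under $\pi^{-1}$. Both commute with morphisms and take tensor products of vectors to products. The entries of $\bb v$ lie in $O_I^N$ and have right weight $w_0|v|$.

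\begin{lem}\label{lem:gate}
Let $x=\bg v$ with $v$ a highest weight vector, or $x=\bb v$ with $v$ any weight vector. Then, for every weight vector $u$ in an object of $\cC$,
\[
\sigma(x\cdot\bg u)=q^{-(\rwt x,|u|)}\,\bg u\cdot x.
\]
\end{lem}

\begin{proof}
In the first case $\sigma(\bg v\cdot\bg u)=\bg\,\sigma(v\otimes u)$, and (Q1) applies.

For the second case, work over $\Frac R$ and let $v$ range over the weight vectors of all finite-dimensional $U^{\geq0}$-weight modules. By (Q1), the vectors satisfying the formula are closed under tensor products and under morphisms. They include $\sT_Iv_\lambda$, because $\bb\,\sT_Iv_\lambda=\bg v_\lambda$. They include the generator $1_\mu$ of each one-dimensional module, for which the formula is \eqref{eq:normal} with $c=c_{w_0\mu}$. For sufficiently dominant $\lambda$, any $v$ is the image of $1_{|v|-w_0\lambda}\otimes\sT_Iv_\lambda$ under a $U^{\geq0}$-linear map. Indeed, the annihilator of $\sT_Iv_\lambda$ in $U^+$ is generated by high powers of the $E_i$.
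\end{proof}

Let $\Sk(\Pi)$ be the skein algebra of a piece, and let $\WW(\Pi)$ have the ports as boundary intervals. The \emph{frame} of an oriented gate is the unique $p\in G$ such that $pN$ is the decoration in its first face and $p\overline w_0B$ is the flag in its last face. In Wilson functions, a state $v$ at the gate is read as $pv$.

\begin{prop}\label{prop:piece}
For any orientations of the gates, there is a homomorphism $\Phi_\Pi:\Sk(\Pi)\to\WW(\Pi)$ with the following properties.
\begin{enumerate}
\item If $D$ has a state of weight $\mu$ at a port, every term of $\Phi_\Pi(D)$ enters that port with total weight $\mu$, measured in its first face.
\item At $q=1$, the merodromy of $\Phi_\Pi(D)$ is the Wilson function of $D$.
\end{enumerate}
\end{prop}

\begin{proof}
First orient all ports from left to right. Group the top word into blocks $\bJ=(J_1,\dots,J_l)$, with $J_k=I$ for a gate and a singleton for each other edge. By Proposition \ref{prop:braid}, $O_\bJ=O_\bi$. Subscripts on $\bg$ and $\bb$ will indicate the tensor factor.

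\emph{Step 1: vectors attached to the ports.} For a top port $e$ and a homogeneous state $v\in V$, put
\[
a_e(v)=\bg_1\cdots\bg_{k-1}\,x\,c.
\]
Here $x=\bb_kv$ if $e$ is the gate in block $k$. If $e$ is a marked point between blocks $k$ and $k+1$, then $x=\bg_kv$, or $x=v$ when $k=0$. The factor $c$ is the element $c_{(J_{k+1},\dots,J_l),\lambda}$ with $\lwt c=\rwt x$. Since $x$ is left colinear and right semi-invariant, $a_e(v)\in V\otimes O_\bJ^N$. The map $a_e$ commutes with morphisms, and $a_e(v\otimes v')=a_e(v)a_e(v')$.

Let $e'$ be to the right of $e$. Write $a=a_e(v)$ and $a'=a_{e'}(v')=\bg_1\cdots\bg_k\sum_ju_j\otimes f_j$, where $f_j$ involves only the later blocks, $\lwt f_j=|u_j|$ and $\rwt f_j=\rwt a'$. The braiding commutes with $\bg_1\cdots\bg_{k-1}$. Lemma \ref{lem:gate} exchanges $x$ and $\bg_ku_j$ with the factor $q^{-(\rwt x,|u_j|)}$. Formula \eqref{eq:normal} exchanges $c$ and $f_j$ with the factor $q^{(\rwt x,|u_j|)-(\rwt a,\rwt a')}$. Therefore
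\begin{equation}\label{eq:exch0}
\sigma(aa')=q^{-(\rwt a,\rwt a')}a'a.
\end{equation}

\emph{Step 2: separating the ports.} Let $j_e:\WW^0\to\WW(\Pi)$ be the homomorphism that slides left ends down to the bottom gate, and slides right ends up and along the top to $e$. Put $A_e=j_e\circ\epsilon\circ a_e$. For $e$ to the left of $e'$, separating the ends removes one boundary term from the pairing, so
\[
\{j_e\eta,j_{e'}\zeta\}=\{\eta,\zeta\}+\tfrac12(\rwt\eta,\rwt\zeta).
\]
The class $j_e\eta+j_{e'}\zeta$ depends only on $\eta+\zeta$ and the two right weights. Thus the products $aa'$ and $a'a$ acquire the factors $q^{(\rwt a,\rwt a')/2}$ and $q^{-(\rwt a,\rwt a')/2}$, and \eqref{eq:exch0} becomes
\begin{equation}\label{eq:exch}
\sigma\big(A_e(v)A_{e'}(v')\big)=A_{e'}(v')A_e(v).
\end{equation}

\emph{Step 3: evaluating webs.} Number the top ports $1,\dots,n$ from the left. A web $D$ gives a morphism $\phi:V_1\otimes\cdots\otimes V_n\to V_0$, states $v_e\in V_e$, and a state $\xi\in V_0^*$ at the bottom. Define
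\[
\Phi_\Pi(D)=\big\langle\xi,\ \phi\big(A_1(v_1)\cdots A_n(v_n)\big)\big\rangle.
\]
This respects the skein relations, since each $A_e$ commutes with morphisms. The morphism of $DD'$ is $\phi\otimes\phi'$ preceded by the shuffle that moves each $V_{e'}$ to the left over every $V'_e$ with $e<e'$. Each crossing in the shuffle is a $\sigma$. By \eqref{eq:exch}, the shuffle turns $\prod_eA_e(v_e)A_e(v'_e)$ into $\prod_eA_e(v_e)\prod_eA_e(v'_e)$. So $\Phi_\Pi$ is multiplicative. Property (1) holds because $\epsilon$ is bigraded.

For (2), use the $G$-action to make the bottom frame $1$. Given $e$, choose the $g_j$ in Proposition \ref{prop:eps} so that the right decoration is parallel along the boundary to the decoration at $e$. Then the merodromy of $A_e(v)$ is the value of $a_e(v)$. If $g_1\cdots g_khN$ is the decoration at the right end of $e$, then $c$ takes the value $h^{\lwt c}$. Moreover $\bb_k$ becomes the element $b\in B$ with $b\overline w_0N=g_kN$. So the value is $g_1\cdots g_khv$ at a marked point. At a gate it is $pv$, where $p=g_1\cdots g_{k-1}b\,w_0(h)$ is the frame.

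\emph{Step 4: reversing a gate.} The orientation of a gate affects only the product. For the counterclockwise orientation, the product of webs with states $v,v'$ is their clockwise product with the state $\sigma(v'\otimes v)$ in place of $v\otimes v'$. By (Q3), applying $X^{-1}$ to the state is an isomorphism from the counterclockwise algebra to the clockwise one, with inverse $X$. We may multiply $X^{-1}$ by the sign character $\overline w_0^{\,2}$. In either direction we then have an isomorphism that changes weights by $w_0$ and specializes to $\overline w_0$. Precompose $\Phi_\Pi$ with it. Property (1) persists because transport along the gate is $w_0$. Property (2) persists because the reversed gate has frame $p\overline w_0$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{thm:skein}]
Orient each gluing arc, and give both of its gates that orientation. A web transverse to an arc determines an object $V$ there. Cut the web, and sum over the states $v_j$ and $v_j^*$ on the two sides, where $(v_j)$ is a weight basis of $V$. The sum is unchanged when a coupon, crossing, cup or cap slides across the arc. These slides and isotopies transverse to the arcs generate all isotopies, and every skein relation can be shrunk into one piece. So we get a linear map
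\[
\Sk(S,G)\longrightarrow\bigotimes_\Pi\Sk(\Pi).
\]
It is multiplicative: in $DD'$, let $D$ cross each arc before $D'$. Compose it with $\bigotimes\Phi_\Pi$.

By Proposition \ref{prop:piece}(1), the image is spanned by tuples of weighted cycles whose weights cancel across every arc and vanish at unglued gates. Join the cycles of such a tuple in the first face of each arc. The two sides of an arc have opposite clockwise directions, so their boundary terms in the pairing cancel. Joining is therefore a homomorphism to $\WW(\ww)$, and this defines $\Phi$.

At $q=1$, choose a decoration in the first face of each arc. It gives the same frame on both sides. The merodromy of a joined cycle is the product of the merodromies of its parts, so Proposition \ref{prop:piece}(2) and the sum over states give the Wilson function.
\end{proof}

\begin{rmk}\label{rmk:unique}
Merodromy is also an isomorphism for piecewise Demazure weaves, so the Wilson functions determine $\Phi$ at $q=1$. To see this, fix the bottom frame of a piece and move upward. Each trivalent vertex adds a flag on a projective line minus two points, and by \eqref{eq:key} the merodromy of a lasso is a coordinate on it. Each top port adds a free decoration. So $\cM_\fr(\Pi)=\Spec\cW(\Pi)$. The stack $\cM_\fr(\ww)$ is the product of these tori modulo one copy of $T$ for each arc and each unglued gate. The invariant functions are spanned by the tuples above, and by Mayer--Vietoris these form a basis of $\cW(\ww)$.
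\end{rmk}

\subsection{Supports}

Now suppose that $\ww$ comes from an ideal triangulation. Fix a triangle $\Pi$ with $\tau$ trivalent vertices, and a base point $o\in\Pi$. As in the proof of Theorem \ref{thm:rank}, a loop at $o$ with an initial weight defines a chain in $\ZZ^\tau$. The classes with zero weight at all ports form the kernel of the map $\ZZ^\tau\to Q$ given by the vanishing roots.

\begin{lem}\label{lem:lasso}
Every root is the vanishing root of a lasso in $\Pi$. In particular, the monodromy group of $\Pi$ is $W$, and $\ZZ^\tau\to Q$ is onto. If $\mu$ is a weight of a minuscule module, every element of the kernel is the class of a loop that starts and ends with weight $\mu$.
\end{lem}

\begin{proof}
The set $\Psi$ of vanishing roots is invariant under monodromy, so it defines a set of roots in each face. Call an edge of color $i$ \emph{bad} if $\alpha_i\notin\Psi$ next to it. No edge at a trivalent vertex is bad, and opposite edges at a braid vertex are both bad or both not. So all horizontal lines cross the same number of bad edges. Each gate has exactly $n$ bad edges, where $n$ is the number of positive roots outside $\Psi$. Hence $2n=n$ and $n=0$.

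Let $E$ be the quotient of $\ZZ^\tau$ by the subgroup of classes of loops that start and end with weight $\mu$. The image in $E$ of a loop taking $\nu\in W\mu$ to $\nu'$ depends only on $\nu$ and $\nu'$. A lasso with vanishing root $\alpha$ and initial weight $\nu$ has image $\inprod{\alpha^\vee}{\nu}e_\alpha$ for some $e_\alpha\in E$. The element $e_\alpha$ depends only on $\alpha$, because $\inprod{\alpha^\vee}{\nu}=1$ for some $\nu\in W\mu$. Composing three lassos, with roots $\alpha,\gamma,\alpha$, gives
\[
e_{s_\alpha\gamma}=e_\gamma-\inprod{\alpha^\vee}{\gamma}e_\alpha.
\]
So the $r$ elements $e_{\alpha_i}$ generate $E$, and the surjection $E\to Q$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:support}
Let $D$ be a web colored by Weyl modules, with homogeneous states. Each term of $\Phi(D)$ is a multiple of a weighted cycle obtained by homotoping $D$ within the triangles, attaching lassos that each lie in one triangle, and assigning weights. At the coupons and at the gluing arcs, each strand carries a weight of its own color. If all colors are minuscule, no lassos are needed.
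\end{thm}

\begin{proof}
A term comes from a choice of basis vectors in the sum over states. This assigns a weight to each crossing of a strand with an arc. A nonzero matrix entry of each coupon assigns balanced weights to the strands there. Likewise, a nonzero component of each state assigns weights at the marked points. In a triangle missed by $D$, the term is trivial.

In any other triangle $\Pi$, each edge of $D\cap\Pi$ now has two weights of one module prescribed at its ends. They differ by an element of $Q$, so by Lemma \ref{lem:lasso} we can pass from one to the other by attaching lassos. If the module is minuscule, the two weights are conjugate under $W$, and it suffices to reroute the edge.

The resulting cycle has the same weights at the ports as the given term. So the two differ by an element of the kernel of $\ZZ^\tau\to Q$. We supply that element by attaching more lassos or, in the minuscule case, by inserting into one edge a loop from Lemma \ref{lem:lasso}.
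\end{proof}

The last assertion covers all $\SL_n$-webs with fundamental colors. It fails for other colors.

\begin{exmp}\label{exmp:annulus}
Let $G=\SL_2$, and let $S$ be an annulus cut into two triangles. Let $D_k$ be the core curve with color $V(k\omega_1)$. At $q=1$, $\Phi(D_1)$ is the trace of the product of an upper and a lower triangular matrix with monomial entries. With suitable orientations, its three terms cross the two arcs with weights $(\omega_1,\omega_1)$, $(\omega_1,-\omega_1)$ and $(-\omega_1,-\omega_1)$. So $\Phi(D_2)=\Phi(D_1)^2-1$ has a term with weights $(2\omega_1,0)$.

A closed curve homotopic to the core carries weights $\pm k\omega_1$ for a single $k$, and crosses each arc an odd number of times. Its total weight cannot vanish on just one of the two arcs, so it does not carry this term. By Remark \ref{rmk:unique}, the same obstruction applies to every homomorphism that specializes to the Wilson functions.
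\end{exmp}

\begin{thebibliography}{CGGLSS}

\bibitem[Bi]{Bi} Y. Bi, \emph{Monoidal categorification and quantization of braid varieties}, arXiv:2609.02962.

\bibitem[BW]{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $\SL_2(\CC)$}, Geom. Topol. 15 (2011).

\bibitem[BGJV]{BGJV} J. Brown, J. R. G\'omez Garc\'ia, D. Jordan and M. Vancraeynest, \emph{Weyl defects in skein theory and quantum cluster charts}, arXiv:2609.09308.

\bibitem[CGGLSS]{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).

\bibitem[CN]{CN} R. Casals and Y. J. Nho, \emph{Spectral networks and Betti Lagrangians}, arXiv:2504.08144.

\bibitem[CW]{CW} R. Casals and D. Weng, \emph{Microlocal theory of Legendrian links and cluster algebras}, Geom. Topol. 28 (2024).

\bibitem[CZ]{CZ} R. Casals and E. Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. 26 (2022).

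\bibitem[Do]{Do} R. Donagi, \emph{Spectral covers}, arXiv:alg-geom/9505009.

\bibitem[ELPS]{ELPS} T. Ekholm, P. Longhi, S. Park and V. Shende, \emph{Skein traces from curve counting}, arXiv:2510.19041.

\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[Gu]{Gu} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).

\bibitem[IM]{IM} M. Ionita and B. Morrissey, \emph{Spectral networks and non-abelianization}, arXiv:2103.12285.

\bibitem[IO]{IO} T. Ishibashi and H. Oya, \emph{Algebraic study of quantum configuration spaces of decorated flags}, arXiv:2609.02509.

\bibitem[JT]{JT} X. Jin and D. Treumann, \emph{Brane structures in microlocal sheaf theory}, J. Topol. 17 (2024).

\bibitem[JLSS]{JLSS} D. Jordan, I. Le, G. Schrader and A. Shapiro, \emph{Quantum decorated character stacks}, arXiv:2102.12283.

\bibitem[KT]{KT} J. Kamnitzer and P. Tingley, \emph{The crystal commutor and Drinfeld's unitarized $R$-matrix}, J. Algebraic Combin. 29 (2009).

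\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem[Le]{Le} T. T. Q. L\^e, \emph{Triangular decomposition of skein algebras}, Quantum Topol. 9 (2018).

\bibitem[LY]{LY} T. T. Q. L\^e and T. Yu, \emph{Quantum traces for $\SL_n$-skein algebras}, arXiv:2303.08082.

\bibitem[LM]{LM} J.-H. Lu and V. Mouquin, \emph{Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. (2017).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[Mu]{Mu} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016).

\bibitem[RT]{RT} N. Reshetikhin and V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990).

\bibitem[W]{W} D. Weng, \emph{Weighted cycles on weaves}, arXiv:2503.08020.

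\end{thebibliography}

\end{document}
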